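# The sum of squared logarithms inequality from the convexity of the exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bîrsan, Neff and Lankeit proved that, among positive triples with a fixed product, $\sum_i(\log y_i)^2$ is monotone in the first two elementary symmetric polynomials. We give a short proof whose only analytic ingredient is that $(e^t-1)/t$ is positive and increasing. After a suitable rescaling, both hypotheses and the conclusion become comparisons between products of two factors. The proof also gives the equality case and a two-sided quantitative version.

## 1. The theorem and previous proofs

**Theorem 1** (Bîrsan–Neff–Lankeit [1]). *Let $y_1,y_2,y_3,a_1,a_2,a_3>0$ satisfy*
$$
\begin{aligned}
y_1+y_2+y_3&\ge a_1+a_2+a_3,\\
y_1y_2+y_2y_3+y_1y_3&\ge a_1a_2+a_2a_3+a_1a_3,\\
y_1y_2y_3&=a_1a_2a_3 .
\end{aligned}
$$
*Then*
$$
\Delta:=\sum_{i=1}^3(\log y_i)^2-\sum_{i=1}^3(\log a_i)^2\ \ge\ 0 .
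$$

Below, $e_k$ denotes the $k$-th elementary symmetric polynomial.

### Previous proofs

The original proof [1] parametrises triples with zero sum trigonometrically and establishes monotonicity in the angle and in the radius by repeated differentiation. Dannan, Neff and Thiel [2] revisited its key lemma. Pompe and Neff [3] treated $n\le4$ variables by constructing a curve between the two tuples and differentiating along it.

The version for all $n$, conjectured in [1], was proved by Borisov, Neff, Sra and Thiel [4], who differentiate the complex roots of a polynomial with respect to its coefficients. Šilhavý [5] gave a proof through Pick functions.

The simplest earlier proof that I know is Sra's four-line proof [6], which also works for all $n$. It combines the inequality $\prod_i(1+ty_i)\ge\prod_i(1+ta_i)$ for $t\ge0$ with the representation
$$
(\log x)^2=\int_0^\infty\log\frac{(1+tx)(t+x)}{x(1+t)^2}\,\frac{dt}{t}. \tag{S}
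$$
The four lines take (S) as given. A direct verification of (S) checks convergence, justifies differentiation under the improper integral, evaluates the resulting rational integral, and integrates back in $x$.

### What is new

Section 2 proves Theorem 1 with no integral, differentiation, deformation or auxiliary lemma. The new step is to rescale the two triples so that
$$
y=(y_1,\;y_2,\;a_1a_2),\qquad a=(a_1,\;a_2,\;y_1y_2).
$$
What remains is to expand two products and use the fact that the chord slopes of the exponential increase. The simplification over [6] is that (S) is removed and nothing of comparable difficulty replaces it.

The proof covers the full theorem of [1], including its equality case and its matrix forms for $n=2,3$ (Section 3). It does not address $n\ge4$, for which see [4, 5, 6]. It also gives an explicit two-sided estimate for $\Delta$ (Section 4), which I have not seen elsewhere.

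The passage to logarithmic variables and the use of translation invariance come from [1], where the translation is chosen to make the sums zero. Choosing two of three numbers with the same sign is a folklore device in olympiad inequalities.

## 2. Proof of Theorem 1

Let $\varphi(t)=(e^t-1)/t$, with $\varphi(0)=1$. This is the slope of the chord of the exponential between $0$ and $t$. Since the exponential is strictly increasing and strictly convex, $\varphi$ is positive and strictly increasing.

Put $z_i=\log y_i$ and $c_i=\log a_i$. After we divide the second hypothesis by the third, the hypotheses read
$$
\sum z_i=\sum c_i,\qquad D_\pm:=\sum e^{\pm z_i}-\sum e^{\pm c_i}\ge0\quad\text{for both signs}.
$$

Two of the three differences $z_i-c_i$ are both $\ge0$ or both $\le 0$. Renumber so that they have indices $1$ and $2$. Adding one constant to all six numbers preserves the hypotheses and, since the sums agree, the value of $\Delta=\sum z_i^2-\sum c_i^2$. Adding the constant $z_3-c_1-c_2=c_3-z_1-z_2$, we may therefore assume
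$$
z_3=c_1+c_2,\qquad c_3=z_1+z_2. \tag{1}
$$
Expanding now gives
$$
\Delta=2(c_1c_2-z_1z_2),\qquad
D_\pm=(e^{\pm c_1}-1)(e^{\pm c_2}-1)-(e^{\pm z_1}-1)(e^{\pm z_2}-1). \tag{2}
$$
Since $e^t-1=t\varphi(t)$, the two inequalities $D_\pm\ge0$ say that
$$
z_1z_2\le\lambda_\pm\,c_1c_2,\qquad\text{where}\quad
\lambda_\pm=\frac{\varphi(\pm c_1)\,\varphi(\pm c_2)}{\varphi(\pm z_1)\,\varphi(\pm z_2)}. \tag{3}
$$
By our numbering and the monotonicity of $\varphi$, one of $\lambda_+,\lambda_-$ is $\ge1$ and the other is $\le1$. So $c_1c_2$, whatever its sign, lies between $\lambda_+c_1c_2$ and $\lambda_-c_1c_2$. Both of these are at least $z_1z_2$ by (3). Hence $c_1c_2\ge z_1z_2$, that is, $\Delta\ge0$. $\qquad\blacksquare$

## 3. The equality case and the matrix forms

For completeness we derive the supplementary statements of [1].

**Proposition 2.** *In Theorem 1, $\Delta=0$ if and only if $y$ is a permutation of $a$.*

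*Proof.* Sufficiency is clear. Conversely, suppose $\Delta=0$ and normalise as in Section 2. By (2), the products $c_1c_2$ and $z_1z_2$ have a common value $p$.

If $p=0$, then one of $z_1,z_2$ vanishes and one of $c_1,c_2$ vanishes. By (1), both $z$ and $c$ are permutations of $(0,z_3,c_3)$.

Let $p\ne0$. By (3), $(\lambda_\pm-1)p\ge0$ for both signs. If $(z_1,z_2)\ne(c_1,c_2)$, the strict monotonicity of $\varphi$ makes $\lambda_+-1$ and $\lambda_--1$ nonzero and of opposite signs, a contradiction. So $(z_1,z_2)=(c_1,c_2)$, and $z=c$ by (1). $\qquad\blacksquare$

**Corollary 3.** *Let $n\in\{2,3\}$, and let $P_1,P_2$ be real symmetric positive definite $n\times n$ matrices with $\det P_1=\det P_2$. Each of the following conditions implies $\|\log P_1\|_F^2\ge\|\log P_2\|_F^2$:*

(a) $\operatorname{tr}P_1\ge\operatorname{tr}P_2$ *and* $\operatorname{tr}\operatorname{Cof}P_1\ge\operatorname{tr}\operatorname{Cof}P_2$;

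(b) $\|P_1\|_F\ge\|P_2\|_F$ *and* $\|P_1^{-1}\|_F\ge\|P_2^{-1}\|_F$.

*Proof.* (a) Let $y_i$ and $a_i$ be the eigenvalues of $P_1$ and $P_2$. Orthogonal diagonalisation gives $\|\log P_1\|_F^2=\sum(\log y_i)^2$, and likewise for $P_2$.

For $n=3$, the invariants $\operatorname{tr}$, $\operatorname{tr}\operatorname{Cof}$ and $\det$ are $e_1,e_2,e_3$ of the eigenvalues, so Theorem 1 applies.

For $n=2$, append $y_3=a_3=1$, as in [1]. The elementary symmetric polynomials of the resulting triples are $\operatorname{tr}P_j+1$, $\operatorname{tr}P_j+\det P_j$ and $\det P_j$, so Theorem 1 applies again.

(b) Apply (a) to $P_1^2$ and $P_2^2$, using
$$
\operatorname{tr}(P^2)=\|P\|_F^2,\qquad \operatorname{tr}\operatorname{Cof}(P^2)=(\det P)^2\|P^{-1}\|_F^2,\qquad \log (P^2)=2\log P.\qquad\blacksquare
$$

## 4. A two-sided estimate

The identities (2) need only the equality of the products, so the same argument estimates $\Delta$ with no assumption on $e_1$ or $e_2$. Let
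$$
L(u,v)=\frac{u-v}{\log u-\log v},\qquad L(u,u)=u,
$$
be the logarithmic mean.

**Theorem 4.** *Let $y,a\in(0,\infty)^3$ have equal products. Number the indices so that $(y_1-a_1)(y_2-a_2)\ge0$, which is always possible, and put*
$$
A=e_1(y)-e_1(a),\qquad B=\frac{e_2(y)-e_2(a)}{y_3},\qquad K=\frac{L(y_1,a_3)\,L(y_2,a_3)}{2a_3}>0 .
$$
*Then*
$$
\min(A,B)\ \le\ K\Delta\ \le\ \max(A,B).
$$

*Proof.* Multiplying all six numbers by $s>0$ multiplies $A$, $B$ and $K$ by $s$ and leaves $\Delta$ unchanged. So we may assume (1), and then $a_3=y_1y_2$. It follows that $L(y_1,a_3)=y_1\varphi(z_2)$ and $L(y_2,a_3)=y_2\varphi(z_1)$. Since $\varphi(t)=e^t\varphi(-t)$, we obtain
$$
2K=\varphi(z_1)\varphi(z_2)=y_1y_2\,\varphi(-z_1)\varphi(-z_2).
$$
Also $A=D_+$ and $B=y_1y_2D_-$. Therefore (2) gives
$$
\begin{aligned}
A&=2K(\lambda_+c_1c_2-z_1z_2),\\
B&=2K(\lambda_-c_1c_2-z_1z_2),\\
K\Delta&=2K(c_1c_2-z_1z_2).
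\end{aligned}
$$
As in Section 2, $1$ lies between $\lambda_+$ and $\lambda_-$. Hence $K\Delta$ lies between $A$ and $B$. $\qquad\blacksquare$

## References

[1] M. Bîrsan, P. Neff, J. Lankeit, *Sum of squared logarithms – an inequality relating positive definite matrices and their matrix logarithm*, J. Inequal. Appl. (2013); arXiv:1301.6604.

[2] F. M. Dannan, P. Neff, C. Thiel, *On the sum of squared logarithms inequality and related inequalities*, arXiv:1411.1290.

[3] W. Pompe, P. Neff, *On the generalized sum of squared logarithms inequality*, arXiv:1410.2706.

[4] L. Borisov, P. Neff, S. Sra, C. Thiel, *The sum of squared logarithms inequality in arbitrary dimensions*, Linear Algebra Appl. **528** (2017), 124–146; arXiv:1508.04039.

[5] M. Šilhavý, *A functional inequality related to analytic continuation*, Preprint No. 37-2015, Institute of Mathematics, Academy of Sciences of the Czech Republic, Prague, 2015.

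[6] S. Sra, *Logarithmic inequalities under a symmetric polynomial dominance order*, Proc. Amer. Math. Soc. **147** (2019), 481–486; arXiv:1509.05902.
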